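\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introcost}{Theorem~\ref{thm:cost}}
\newtheorem*{introsphere}{Theorem~\ref{thm:sphere}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\T}{\mathcal{T}}

\title{Arc diagrams without the Exchange move}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{link diagram, special spine, arc diagram, Exchange move, polynomial bound}
\subjclass[2020]{57K10, 57M15}

\begin{document}

\begin{abstract}
Brand, Burton, Dancso, He, Jackson and Licata proved that crossingless diagrams of isotopic links on a trivalent spine are related by Finger, Vertex and Exchange moves. We show that the Exchange move can be omitted if and only if the spine is special, which settles a question of Segerman. On a special spine, any sequence of moves between crossingless diagrams can be converted into Finger and Vertex moves at polynomial cost. For a fixed special spine of $S^3$ and a fixed link type, this leads to a polynomial bound on the number of moves. No such bound can also be polynomial in the size of the spine.
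\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a family of moves is known to generate isotopy, it is natural to ask which of the moves are needed, and how many times. For planar link diagrams both questions have been studied closely. Each of the three Reidemeister moves is needed for every knot type \cite{Ost,Hag}, and for each link type polynomially many moves suffice \cite{Lac15,Lac26}.

This paper takes up the same questions for crossingless diagrams, or \emph{arc diagrams}, on a spine of a 3-manifold. These were introduced by Brand, Burton, Dancso, He, Jackson and Licata \cite{BBD}, extending the three-page diagrams of Dynnikov \cite{Dyn}. The main theorem of \cite{BBD} says that two arc diagrams of a link on a trivalent spine are related by Finger, Vertex and Exchange moves. It rests on a Reidemeister theorem for diagrams with crossings, which Petronio \cite{Pet} has since reproved and extended to bands and flow-spines. Turaev \cite{Tur} has studied related moves on general 2-complexes.

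Finger and Vertex moves alter a single strand near a single point, and the link never leaves the spine while they are performed. The Exchange move lifts one strand over another along an entire arc. Segerman suggested that it might be unnecessary \cite[Question~4.5]{BBD}. Our main theorem decides this for every spine and every link.

\begin{intromain}
On a special spine, any two arc diagrams of a link are related by Finger and Vertex moves alone. On any other trivalent spine, the arc diagrams of each link fall into infinitely many classes under these moves.
\end{intromain}

Special spines are those dual to triangulations, so the first statement applies in every compact orientable 3-manifold. Our proof of it does not use the main theorem of \cite{BBD}, and it is quantitative. For special spines it confirms the expectation of \cite[Remark~4.18]{BBD} that avoiding crossings has only polynomial cost.

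\begin{introcost}
On a fixed special spine, if two arc diagrams of size at most $n$ are related by $m$ moves through diagrams with crossings, then they are related by $O((n+m)^8)$ Finger and Vertex moves.
\end{introcost}

We also consider \cite[Question~4.19]{BBD}, which asks for a bound on the number of moves between two arc diagrams of a link. Using a recent theorem of Lackenby \cite{Lac26}, we obtain one in the 3-sphere.

\begin{introsphere}
For a fixed special spine of $S^3$ and a fixed link type, the number of Finger and Vertex moves needed to relate two arc diagrams is bounded by a polynomial in their size.
\end{introsphere}

Proposition~\ref{prop:lower} shows that the dependence on the spine is at least exponential in the worst case, even for the unknot. We do not obtain a bound of this kind in other manifolds.

\section{Definitions}

Let $M$ be a compact, connected, oriented 3-manifold. Links are tame and non-empty. Our terminology for spines follows \cite{BBD,Mat}.

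\begin{definition}
A \emph{trivalent spine} of $M$ is a compact connected polyhedron $\Sigma\subset M$ with the following properties.
\begin{enumerate}
\item Each point has a neighbourhood that is a disc, three half-discs glued along their diameters, or the cone on the complete graph $K_4$. The components of these three strata are the \emph{faces}, \emph{edges} and \emph{vertices}.
\item There is at least one edge.
\item The complement $N$ of finitely many open balls in $M$ is a regular neighbourhood of $\Sigma$.
\end{enumerate}
The spine is \emph{special} if it has a vertex, its edges are intervals and its faces are discs.
\end{definition}

We write $\rho\colon N\to\Sigma$ for the projection. By general position, isotopy classes of links in $M$ and in $N$ coincide. We regard each face as the interior of a compact surface whose boundary is mapped, perhaps not injectively, to the edges and vertices. A boundary point that maps to a vertex is a \emph{corner}.

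The three local sheets along an edge are its \emph{pages}, usually called $A$, $U$ and $W$. One side of $A$ faces $U$ and the other faces $W$. At a vertex there are four half-edges, and any two of them, $e$ and $f$, span a local sheet which we call the \emph{wing} $ef$. Any three wings of the form $ef$, $eg$, $fg$ bound a common local region of $M-\Sigma$. Different pages or wings may belong to the same face.

\begin{example}\label{ex:book}
Suppose that all faces of $\Sigma$ are discs, but $\Sigma$ is not special. The union of the edges and vertices is connected, since $\Sigma$ is obtained from it by attaching discs. It is therefore a single circle. As $M$ is orientable, travelling around this circle permutes the pages trivially or cyclically. In the first case $\Sigma$ is the \emph{three-page book} $\Theta$, a union of three discs with common boundary. In the second it is the \emph{triple hat}, a disc attached to a circle by a covering of degree three. The triple hat has $\Theta$ as a three-fold cover.
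\end{example}

\begin{definition}
A \emph{diagram} $D$ is a generic projection of a link to $\Sigma$, where at each crossing we record which strand lies on which side of the face. It is an \emph{arc diagram} if it has no crossings. An \emph{edge point} is a point where $D$ meets an edge, and its \emph{type} is the pair of pages that $D$ uses there. The \emph{size} of $D$ is its total number of edge points, crossings and link components.
\end{definition}

Two edge points are \emph{adjacent} if they bound an interval of an edge containing no other edge point. An arc of $D$ in a face is \emph{short} if, together with such an interval, it bounds a disc that is otherwise disjoint from $D$.

Diagrams are always considered up to \emph{spinal isotopy}, that is, ambient isotopy in $\Sigma$, and this is not counted as a move. Constants in $O(\cdot)$ may depend on $\Sigma$.

\section{Moves on diagrams}

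We describe the moves in words. Each name also refers to the inverse move. The \emph{Finger moves} F, FL, FR, the \emph{Vertex move} V and the \emph{Exchange move} E come from \cite{BBD}, while the names C and S follow \cite{Pet}.

\begin{itemize}
\item[(F)] Push a piece of a strand from the page $A$ into the page $U$. This creates two edge points of type $AU$ joined by a short arc in $U$.
\item[(FL, FR)] Replace an edge point of type $AW$ by two points of types $AU$ and $UW$, in one order or the other, joined by a short arc in $U$.
\item[(V)] Near a vertex, replace a strand that runs directly from the wing $ef$ to the wing $eg$ by one that runs through $ef$, $fg$, $eg$. An edge point on $e$ is traded for one on $f$ and one on $g$.
\item[(E)] Let $\alpha$ be a properly embedded arc in a face, with distinct ends on edges, and call one side of the face along $\alpha$ the upper side. A neighbourhood of $\alpha$ in $\Sigma$ is a strip with an upper and a lower flap at each end. Suppose that $D$ meets it in two strands lying side by side along the strip, one ending in the two upper flaps and the other in the two lower flaps. Interchange their positions in the strip.
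\item[(C)] Interchange adjacent edge points of types $AU$ and $AW$. This creates a crossing in $A$, at which the strand that continues into $U$ lies on the side facing $U$.
\item[(S)] Slide a crossing from $A$ to $W$ through two adjacent edge points of type $AW$.
\end{itemize}

Note that any short arc can be \emph{removed} by an inverse Finger move. We use F if its two ends continue into the same page, and FL or FR otherwise.

A \emph{diagram move} is a Finger move, a V, C or S move, or a Reidemeister move inside a face. The Clearing moves C1 and C2 of \cite{BBD} are composites of boundedly many diagram moves \cite[Section~1]{Pet}, so allowing them would not affect our estimates.

\begin{theorem}[{\cite[Theorem~3.2]{BBD}, \cite[Theorem~1.1]{Pet}}]\label{thm:reid}
Diagrams of isotopic links are related by a finite sequence of diagram moves.
\end{theorem}

\begin{remark}\label{rmk:rose}
In Section~\ref{sec:sphere} we need the same statement for a \emph{rose}, meaning a graph with a single node, which lies flat in a face near that node. Theorem~\ref{thm:reid} is proved in \cite{Pet} by listing the local events in a generic isotopy. For an isotopy of a rose that is stationary near the node, there is exactly one further event, in which a moving arc meets the fibre of $\rho$ through the node. Such an isotopy is therefore realised by diagram moves away from the node, together with \emph{node moves}, which pass a strand over or under it.
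\end{remark}

To count moves we use a standard fact about plane graphs.

\begin{lemma}[Straightening Lemma]\label{lem:straight}
Suppose that a tangle diagram in a disc has at most $s$ crossings, endpoints and components. Some homeomorphism takes the disc to a convex polygon and the diagram to a union of $O(s)$ straight segments.
\end{lemma}

\begin{proof}
Extend the diagram to a simplicial triangulation of the disc with $O(s)$ triangles. Its barycentric subdivision has a 3-connected 1-skeleton. By Tutte's theorem \cite{Tut}, a 3-connected plane graph has a straight-line drawing with convex outer boundary.
\end{proof}

This has two consequences. First, the crossings can be joined to any given boundary interval by disjoint paths, each meeting the diagram $O(s)$ times: take segments to a generic boundary point and separate their ends. Second, a line sweeping across the polygon meets $O(s)$ crossings and bends. Hence the tangle can be carried across an edge by $O(s)$ moves F and S, and a strand can be passed over or under it by $O(s)$ Reidemeister moves.

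\begin{lemma}\label{lem:noR}
On a special spine, a Reidemeister move on a diagram of size $s$ is a composite of $O(s)$ Finger, C and S moves.
\end{lemma}

\begin{proof}
Join the disc supporting the move to an edge by a path that meets the diagram $O(s)$ times. The path may leave the disc wherever we wish. Use F moves to push the strands crossing the path over the edge, one after another; these moves are undone at the end. The disc now lies beside the edge, in a page $A$, and it remains to treat each of the finitely many local pictures.

\emph{Reidemeister I.} Push the strand into $W$, creating edge points $p,q$. Split $q$ by FL or FR, to obtain points $p,q_1,q_2$, in this order, of types $AW,AU,UW$. Interchange $p$ and $q_1$ by C. Remove the short arc $pq_2$ in $W$, and then the short arc that remains in $U$. The strand is back in $A$ and has a curl on the side towards the edge. Reversing the roles of $U$ and $W$ gives the other sign.

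\emph{Reidemeister II.} Push one strand into $U$ and the other into $W$, so that the two pairs of edge points are nested. Interchange the first two points by C, and likewise the last two. Removing the inner short arc and then the outer one leaves the two strands in $A$, crossing twice, with the same strand on top each time.

\emph{Reidemeister III.} Let $t$ be the top strand as seen from $U$, and regard the move as passing the crossing $x$ of the other two strands beneath $t$. Isotopies in the plane $A\cup W$ are realised by F and S moves. So we may assume that $t$ runs in $A$ alongside the edge, that the other two strands pass beneath it and directly into $W$, and that $x$ lies in $A$ before the move and in $W$ after it. Push $t$ into $U$ just beside these two strands, and eliminate both crossings on $t$ by inverse C moves. Now $t$ bridges the two strands in $U$. Slide $x$ into $W$ by S, and restore $t$.
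\end{proof}

\section{Local equivalence of arc diagrams}

\begin{definition}
Two arc diagrams are \emph{locally equivalent} if they are related by a finite sequence of Finger and Vertex moves.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a trivalent spine of $M$ and let $L$ be a link in $M$.
\begin{enumerate}
\item If $\Sigma$ is special, then all arc diagrams of $L$ on $\Sigma$ are locally equivalent.
\item If $\Sigma$ is not special, then they form infinitely many local equivalence classes.
\end{enumerate}
\end{theorem}

We prove part (1) in Sections~\ref{sec:exchange}--\ref{sec:suffice}, and part (2) in Sections~\ref{sec:nondisc} and~\ref{sec:book}.

\subsection{Removing the Exchange move}\label{sec:exchange}

An Exchange move whose two ends are next to each other is a composite of Finger moves. The idea is to bring the ends together, using the vertices to divert whatever lies between them.

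\begin{lemma}[Exchange Lemma]\label{lem:exchange}
On a special spine, arc diagrams of size $n$ that differ by an Exchange move are related by $O(n)$ Finger and Vertex moves.
\end{lemma}

\begin{proof}
Let $D$ and $D'$ differ by an Exchange move along a strip in the face $A$. We modify the two diagrams in tandem, so that they continue to differ by an Exchange move. First apply $O(n)$ moves F away from the strip, outermost circles first, so that no component is a circle inside a face.

Let $e$ be a half-edge at a vertex $v$, and travel away from $v$ along $e$. The first object we meet is either an ordinary edge point, common to both diagrams, or an end of the strip. In both cases we can \emph{push it over $v$}.

For an ordinary point, slide it towards $v$ and apply V in both diagrams. For an end of the strip, name the other half-edges $f,u,w$ so that the strip lies in the wing $ef$, its upper flap in $eu$ and its lower flap in $ew$. In each diagram, apply V to the two edge points in turn. The upper strand now runs through $eu,uf,ef$, and the lower strand through $ew,wf,ef$. The only wing they share is $ef$, where they remain parallel and in their former order. Moreover, $uf$ lies on the same side of $ef$ as $eu$ does. Hence the new diagrams differ by an Exchange move whose end has travelled around one corner of $A$, from $e$ to $f$.

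To \emph{sweep} an end over $v$ is to push over $v$, in order, everything on the segment from $v$ to that end, finishing with the end itself. A sweep uses at most one V move per edge point, and so at most doubles the number of edge points.

The strip cuts the disc $A$ into two discs. Let $\Delta$ be one of them, and let $\beta$ be the part of $\partial\Delta$ in $\partial A$. This is an arc running from one end $x$ of the strip to the other end $y$. Let $k$ be the number of corners on $\beta$.

\emph{Step 1: Reducing to $k=0$.} Suppose that $k>0$. Let $v$ be the vertex at the first corner of $\beta$ after $x$, and sweep $x$ over $v$ along $\beta$. If $y$ does not lie on the segment being swept, then $k$ drops by one.

Suppose that $y$ does lie on this segment. It is then in a different page from $x$, since otherwise $\beta$ would end before its first corner. Pushing $y$ changes $k$ by $\pm1$. If it lowers $k$, stop the sweep there. If it raises $k$, complete the sweep, which returns $k$ to its original value. Since $x$ and $y$ were in different pages, they now lie near $v$ on different half-edges. We can therefore sweep $y$ back over $v$ without moving $x$, and this lowers $k$ by one.

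In every case, at most two sweeps lower $k$. As $k$ is bounded in terms of $\Sigma$, we reach $k=0$ after $O(n)$ moves.

\emph{Step 2: Emptying $\beta$.} Now $\beta$ is an interval in an edge. Since $\Sigma$ is special, this edge continues beyond $y$ to a vertex $v$. Name the half-edges at $v$ as above and sweep $y$ over $v$. Then $\beta=\beta_e\cup\beta_f$, where $\beta_e$ runs from $x$ to $v$, and $\beta_f$ runs from $v$ to $y$ and contains no edge points. We push the points of $\beta_e$ over $v$ one at a time, preserving the following property:
\begin{equation}\tag{$*$}
\text{every edge point on $\beta_f$ is joined to a point of $\beta_e$ by an arc of the diagram in $\Delta$.}
\end{equation}

Let $p$ be the point being pushed. If its pages are $eu$ and $ew$, then it is replaced by points on $u$ and $w$, and $\beta_f$ is unaffected. Otherwise $p$ is an end of an arc $\gamma\subset\Delta$, and this end becomes the point $p'$ of $\beta_f$ nearest to $v$. If the other end of $\gamma$ is on $\beta_e$, then $(*)$ still holds.

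Suppose instead that the other end $q$ is on $\beta_f$. By $(*)$, an edge point between $p'$ and $q$ would be the end of an arc crossing $\gamma$, so there is none. Thus $\gamma$ is short, and we remove it. This leaves either no edge point or a single point with pages $uf$ and $wf$. In the latter case we push that point over $v$, which replaces it by points on $u$ and $w$. Now $(*)$ holds again.

Each point of $\beta_e$ costs at most three moves. When $\beta_e$ is empty, so is $\beta_f$, by $(*)$.

\emph{Step 3: Cancelling the ends.} Push $x$ over $v$. Both ends of the strip now lie on $f$, with no edge points between them. In either diagram, the strip contains two nested arcs, and the inner one is short. Remove it by an inverse F move, and then remove the outer one. In both diagrams this withdraws the upper strand into $uf$ and the lower strand into $wf$, so the two results coincide.
\end{proof}

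\begin{remark}
In \cite{BBD}, every component of a diagram is required to meet an edge. The moves in the proof above preserve this condition, because each arc we remove lies on a strand that goes on to cross $u$ or $w$. So the Exchange Lemma and \cite[Theorem~4.4]{BBD} already give Theorem~\ref{thm:main}(1) under that convention. We now give a proof that also controls the number of moves.
\end{remark}

\subsection{Clearing along tails}

As in \cite{BBD}, we clear the crossings from every diagram in a sequence and show that the choices involved do not matter. In place of the clearing forests used there, we move each crossing along its own path. In this subsection $\Sigma$ may be any trivalent spine.

\begin{definition}
A \emph{tail} for a crossing $x$ of $D$ is an embedded path in a face from $x$ to a point of an edge not on $D$. It leaves $x$ through one of the four quadrants, and is otherwise transverse to $D$ and disjoint from the crossings. For each point at which it crosses $D$, we also choose one of the other two pages at its end. A \emph{tail system} $\T$ consists of pairwise disjoint tails, one for each crossing.
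\end{definition}

To \emph{open} a tail, work from the edge towards $x$, and use an F move to push each strand that crosses the tail along it and into the chosen page. Then push the two branches bounding the initial quadrant along the tail, side by side. Each goes into the page on its own side of the face, as determined at $x$ and carried along the tail. Now $x$ is next to the edge, and an inverse C move eliminates it.

Doing this for all tails of $\T$ gives an arc diagram $D_\T$ of the same link. The isotopy involved is supported near the tails.

Equivalently, we cut a thin notch out of the face around each tail and regard its rim as part of the edge. If the tail crosses $D$ at $k$ points, then the rim meets $D$ in points
\[
s_1,\dots,s_k,\ p_1,p_2,p_3,p_4,\ s_k',\dots,s_1',
\]
in this order. We join $s_i$ to $s_i'$ in the chosen page, and we join $p_1$ to $p_3$ and $p_2$ to $p_4$ in the two different pages prescribed by the crossing.

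\begin{lemma}[Tail Switch]\label{lem:switch}
Suppose that $\T'$ is obtained from $\T$ by replacing the tail $\tau$ of $x$ with a tail $\tau'$ that meets $\tau$ only at $x$. If $\tau$ and $\tau'$ cross $D$ a total of $k$ times, then $D_\T$ and $D_{\T'}$ are related by one Exchange move and $O(k+1)$ Finger moves.
\end{lemma}

\begin{proof}
We first observe that a tail can be rotated about its crossing. Alter it near $x$ so that it starts in a neighbouring quadrant, immediately crosses the intervening branch, and then proceeds as before. Assign to the new intersection the page that this branch uses at $x$. Up to symmetry, the rim of the new notch reads
\[
\dots,\ s_{k+1},\ p_1,p_2,p_3,p_4,\ s'_{k+1},\ \dots,
\]
where $p_4$ and $s'_{k+1}$ are joined by a short arc in the face. Removing this arc merges $p_2p_4$ and $s_{k+1}s'_{k+1}$ into one arc $s_{k+1}p_2$. The points $s_{k+1},p_1,p_2,p_3$ then form the pattern of the unrotated tail. So a rotation costs one F move.

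After rotating $\tau'$ away from $\tau$ at most twice, we may assume that the two tails leave $x$ through opposite quadrants. Clear all the other crossings, and open both $\tau$ and $\tau'$. A thin strip along $\tau\cup\tau'$ now contains just the two strands through $x$. One continues into the upper page at both ends, and the other into the lower page. We can eliminate $x$ by an inverse C move at either end, and the two results differ by an Exchange move. If we eliminate $x$ at the end of $\tau$ and then undo the opening of $\tau'$, we obtain $D_\T$. Symmetrically, the other choice leads to $D_{\T'}$.
\end{proof}

\subsection{Independence of the choice of tails}

The next proof uses the surgery on arcs of Hatcher \cite{Hat}. The tails that it produces resemble the unicorn arcs of \cite{HPW}.

\begin{proposition}\label{prop:tails}
Let $D$ be a diagram of size at most $s$ on a special spine. Let $\T$ and $\T'$ be tail systems in which each tail crosses $D$ at most $O(s)$ times. Then $D_\T$ and $D_{\T'}$ are related by $O(s^6)$ Finger and Vertex moves.
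\end{proposition}

\begin{proof}
We do not count the crossings of $D$ as intersections of $\T$ with $\T'$. Perturb the systems so that they do not intersect on the edges or in a thin neighbourhood of $D$. Removing this neighbourhood cuts the faces into planar surfaces, in which each system forms $O(s^2)$ disjoint proper arcs in total.

We apply a theorem of Matou\v{s}ek, Sedgwick, Tancer and Wagner \cite[Theorem~1.1]{MSTW}. Given two families of $a$ and $b$ disjoint proper arcs in a compact planar surface, it provides a homeomorphism, fixing the boundary pointwise, that moves the second family to meet the first in $O(ab)$ points. The constant is absolute. These homeomorphisms assemble into a homeomorphism of $\Sigma$ that fixes $D$ and the edges. It is isotopic to the identity because the faces are discs, so applying it to $\T'$ changes $D_{\T'}$ only by spinal isotopy. We may therefore assume that $\T$ and $\T'$ meet transversely in $O(s^4)$ points.

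Suppose that some $\tau'\in\T'$ meets $\T$. Let $y$ be the intersection closest to the edge along $\tau'$, and let $\tau\in\T$ be the tail through $y$. Form a new tail that follows $\tau$ from its crossing until just before $y$, and then follows $\tau'$ to the edge. Push it off $\tau$ to the side towards which it turns, and choose its pages arbitrarily. It meets $\T$ only at its initial crossing, so Lemma~\ref{lem:switch} allows us to substitute it for $\tau$. This reduces the number of intersections with $\T'$.

Repeat until there are no intersections. At each stage, a tail consists of a copy of an initial part of an original tail, possibly followed by a copy of a final part of a tail of $\T'$. The second portion is disjoint from $\T'$, so later surgeries cut only the first. Hence every tail crosses $D$ only $O(s)$ times. Finally, switch each tail to the corresponding tail of $\T'$.

We have made $O(s^4)$ switches, on arc diagrams of size $O(s^2)$. By Lemmas~\ref{lem:switch} and~\ref{lem:exchange}, each costs $O(s^2)$ Finger and Vertex moves.
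\end{proof}

\subsection{Sufficiency on special spines}\label{sec:suffice}

\begin{theorem}\label{thm:cost}
Let $\Sigma$ be special. If two arc diagrams of size at most $n$ are related by $m$ diagram moves, then they are related by $O((n+m)^8)$ Finger and Vertex moves.
\end{theorem}

\begin{proof}
Put $s=n+m$. A diagram move changes the size by at most two. By Lemma~\ref{lem:noR}, the given diagrams are therefore joined by $O(s^2)$ Finger, V, C and S moves, through diagrams of size $O(s)$.

Consider one of these moves, from $D$ to $D'$. It is supported in a small neighbourhood of a point on an edge or of a vertex, and the faces remain discs when this neighbourhood is deleted. By Lemma~\ref{lem:straight}, the crossings outside the support have disjoint tails that avoid it and cross the diagram $O(s)$ times each. Use these tails for both $D$ and $D'$.

For a C or S move, there is also a crossing inside the support. Two of its branches run to adjacent edge points $a$ and $b$, and we give it the tail that runs between them to the edge. After clearing, the points along the edge are $a,p_1,p_2,p_3,p_4,b$, and the arcs $ap_1$ and $p_4b$ are short. In every case, the two cleared diagrams differ by at most four Finger and Vertex moves:
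\begin{itemize}
\item For a Finger or V move, they differ by that same move.
\item For a C move, remove $ap_1$ and $p_4b$. This leaves the points $p_2,p_3$, with the two strands in the opposite order, which is the diagram without the crossing.
\item For an S move from $A$ to $W$, again remove $ap_1$ and $p_4b$. One strand now passes directly from $A$ to $W$, and the other passes from $A$ to $W$ by way of an arc in $U$ that bridges the first. We reach this same diagram whether the crossing began in $A$ or in $W$.
\end{itemize}

Each intermediate diagram has received two tail systems, one from the move before it and one from the move after it. Proposition~\ref{prop:tails} connects the two clearings in $O(s^6)$ moves. The first and last diagrams have no crossings to clear, so the total is $O(s^8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Combine Theorems~\ref{thm:reid} and~\ref{thm:cost}.
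\end{proof}

\subsection{Faces that are not discs}\label{sec:nondisc}

A special spine determines its regular neighbourhood \cite{Cas}, but a general trivalent spine need not \cite{Mat,Pet}. We use a second thickening to produce an invariant of local equivalence.

Suppose that a face $A$ is not a disc. Its boundary is non-empty, so it contains a simple closed curve $c$ such that every component of $A-c$ reaches $\partial A$. Indeed, we may take a non-separating curve if there is one. Otherwise $A$ is planar with at least two boundary components, and we take $c$ parallel to one of them.

Near $c$, the manifold $N$ is an interval bundle with zero section $\Sigma$. Cut $N$ along $\rho^{-1}(c)$ and reglue after reflecting every fibre. The result is a compact connected 3-manifold $N'$, possibly non-orientable, which still contains $\Sigma$. A diagram $D$ with no crossing on $c$ defines both a link $L(D)\subset N$ and a link $L'(D)\subset N'$.

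For arc diagrams, the isotopy class of $L'(D)$ is an invariant of local equivalence. A spinal isotopy is an isotopy in $N'$, and after a spinal isotopy any Finger or Vertex move takes place near the edges, where $N$ and $N'$ agree. The next two lemmas show that this invariant takes infinitely many values.

\begin{lemma}[Crossing Change]\label{lem:change}
Let $D$ be an arc diagram, and let $J\subset N'$ be a link homotopic to $L'(D)$. There is an arc diagram $D_1$ with $L(D_1)$ isotopic to $L(D)$ and $L'(D_1)$ isotopic to $J$.
\end{lemma}

\begin{proof}
It is enough to find such a diagram with crossings, none of them on $c$. By the choice of $c$, it has a tail system disjoint from $c$, and clearing along these tails is an isotopy in both $N$ and $N'$. Homotopic links differ by isotopies and crossing changes. So it suffices to realise one crossing change on $L'(D)$, where $D$ is now any diagram with no crossing on $c$.

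A crossing change is specified by a thin embedded band that meets the link in its two ends. We push two fingers along the band until their tips nearly meet, and then clasp the tips in one of two ways. Isotope the band, keeping the link fixed, so that its middle portion lies in $\Sigma$, with its core along a short arc of $c$ that misses $D$. By general position and a vertical isotopy, we may assume that wherever else the band passes over $c$, it again lies in $\Sigma$ and misses $D$. The union of the link and the band can then be regarded as embedded in $N$ as well, and pushing out the fingers is an isotopy in both manifolds.

Now slide one tip over the other by a Reidemeister II move in $N$. The two new crossings lie on opposite sides of $c$. The fibres of $N'$ are reflected across $c$, so in $N'$ these crossings form a clasp. The two choices of upper tip give the two clasps. Thus we have made the desired crossing change in $N'$ while performing only an isotopy in $N$.
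\end{proof}

Myers \cite{Mye} proved a much stronger version of the following lemma, under restrictions on the boundary. Since $\partial N'$ may contain projective planes, we give a direct argument.

\begin{lemma}\label{lem:infinite}
Every link $J$ in a compact 3-manifold $Y$ is homotopic to infinitely many pairwise non-isotopic links.
\end{lemma}

\begin{proof}
Let $G$ be the alternating group on five letters. Its fifteen involutions are conjugate and generate $G$, and each lies in a subgroup isomorphic to $S_3$. Fix distinct commuting involutions $a$ and $b$.

Let $K$ be a component of $J$. Its normal bundle has a non-vanishing section, so $K$ is the core of an annulus $K\times[0,2]$ that misses the other components. Replace $K$ by the three curves $K_i=K\times\{i\}$ for $i=0,1,2$. Orient $K_0$ and $K_2$ like $K$, and $K_1$ oppositely. Intersection numbers modulo $2$ with $K\times[0,1]$ and $K\times[1,2]$ define a homomorphism $\phi$ from the new link group to $G$, taking the meridians of $K_0,K_1,K_2$ to the involutions $a,ab,b$.

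Choose a ball $B$ that meets each $K_i$ in one arc and misses the other components. Add a split unlink of fifteen components in $B$, and extend $\phi$ by sending their meridians to the fifteen involutions. Loops in $B$ now realise every element of $G$.

Join these eighteen curves into a knot $K'$ by seventeen disjoint oriented bands in $B$. The homomorphism $\phi$ passes to the band sum provided that, for each band, the meridians at its two ends have the same image when they are connected along the band. We can arrange this, because rerouting a band in $B$ conjugates one of the two involutions by any element we like. Collapsing $B$ to a point turns $K'$ into a product of $K$, $K^{-1}$ and $K$ in some order. Hence $(J-K)\cup K'$ is homotopic to $J$, and its group maps to $G$ with a meridian of $K'$ going to an involution.

Finally, tie $k$ local trefoils in $K'$. The trefoil group has three homomorphisms to $S_3$ that send a given meridian to a given involution. So the group of the resulting link has at least $3^k$ homomorphisms to $G$. Any one link group has only finitely many, and the lemma follows.
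\end{proof}

\subsection{The book and the triple hat}\label{sec:book}

For the two remaining spines, we fold the book onto a sphere. No point of the sphere has more than two preimages, so a local equivalence never produces a Reidemeister III move. That move is known to be indispensable \cite{Ost}. The invariant we use is a version, for graphs, of the unique reduced form of a doodle \cite{Kho}.

Two vertices of a finite simple graph are \emph{twins} if they have the same neighbours among the remaining vertices. A \emph{reduction} deletes either an isolated vertex or a pair of twins.

\begin{lemma}\label{lem:reduce}
All maximal sequences of reductions of a graph $\Gamma$ end in isomorphic graphs.
\end{lemma}

\begin{proof}
Reductions that delete disjoint sets of vertices commute. Deleting twins $\{a,b\}$ and deleting twins $\{b,c\}$ give isomorphic graphs. If $a$ is isolated and has a twin $b$, then $b$ is also isolated, so deleting $a$ can be followed by deleting $b$. Thus any two first steps can be continued to isomorphic graphs, and we induct on the number of vertices.
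\end{proof}

Write $r(\Gamma)$ for the number of vertices in the final graph.

Label the faces of $\Theta$ as $P_0,P_1,P_2$. Let $\pi\colon\Theta\to P_0\cup P_1$ fold $P_2$ homeomorphically onto $P_1$ and fix the rest. For an arc diagram $K$ of a knot, in general position, $\pi(K)$ is a closed curve with transverse double points. Let $\Gamma(K)$ have these double points as vertices, with two of them joined when the curve visits them alternately.

\begin{lemma}[Folding Lemma]\label{lem:fold}
The number $r(\Gamma(K))$ is an invariant of local equivalence on $\Theta$.
\end{lemma}

\begin{proof}
Consider spinal isotopy first. After folding, the arcs of $K$ in $P_1$ and in $P_2$ form two families in one disc, and the arcs within each family are disjoint. Suppose that two arcs cross and have a further common point, possibly an endpoint. Then there is a bigon between the two families. An innermost bigon is empty, because an arc that enters through one side must leave through the same side.

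If both corners of this bigon are crossings, then removing it deletes a pair of twins from $\Gamma(K)$. If one corner is a common endpoint, then removing it deletes an isolated vertex. Eventually two arcs cross only if their endpoints alternate around the edge, and then they cross once. The order of the crossings along each arc is then also determined by the endpoints. So $\Gamma(K)$ reduces to a graph that depends only on the spinal isotopy class of $K$, and Lemma~\ref{lem:reduce} applies.

For a Finger move, we may therefore choose convenient positions. Let the move be supported in the preimage of a small disc centred on the edge, and draw the edge horizontally. Draw the two outgoing pieces of the strand slanting away from each other, one to the left and one to the right, and draw the short arc as a semicircle between them. The folded strand is then embedded both before and after the move, so $\Gamma(K)$ is unchanged. There are no Vertex moves on $\Theta$.
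\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If some face is not a disc, apply Lemmas~\ref{lem:change} and~\ref{lem:infinite}. Otherwise, Example~\ref{ex:book} gives a covering $\Theta\to\Sigma$ of degree one or three. For an arc diagram $D$ on $\Sigma$, let $r(D)$ be the largest value of $r(\Gamma(K))$ over the components $K$ of its preimage. Spinal isotopies and Finger moves lift, so $r(D)$ is an invariant of local equivalence. We show that it is unbounded on diagrams of $L$.

The projection of the closed 3-braid $(\sigma_1\sigma_2)^4$ is a single curve. If its double points are numbered along the braid, then it visits them in the order
\[
1,2,4,5,7,8,2,3,5,6,8,1,3,4,6,7.
\]
In the associated graph $H$, the vertex $i$ is joined to $i\pm2$ and $i\pm3$ modulo $8$. This graph is connected and has no twins. Cut the curve open and choose its crossings so that it descends, which gives an unknotted arc.

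Take an arc diagram of $L$, and a small three-page neighbourhood that meets it in one arc lying in one page. Choose a lift of this neighbourhood to $\Theta$, and label the faces so that the arc lies in $P_0$. Insert $k$ copies of the unknotted arc in a row, drawn in the plane $P_0\cup P_1$. By a planar isotopy, place a short overpass at every crossing along the edge. Then replace each overpass by a small semicircle in $P_2$. The result is an arc diagram $D_k$ of $L$.

In the chosen lift, folding recovers the $k$ inserted curves. So for one component $K$ of the preimage, $\Gamma(K)$ has $k$ connected components isomorphic to $H$. No reduction can ever delete a vertex of these components, and therefore $r(D_k)\ge 8k$.
\end{proof}

\section{Bounds in the 3-sphere}\label{sec:sphere}

As an application of Theorem~\ref{thm:cost}, we transfer bounds for planar diagrams to arc diagrams. We first need to move a diagram into a single face.

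\begin{lemma}[Flattening Lemma]\label{lem:flat}
Let $\Sigma$ be a special spine of $S^3$. There is a disc $Q$ in a face such that every arc diagram of size $n$ can be carried into $Q$ by $O(n^3)$ diagram moves.
\end{lemma}

\begin{proof}
Consider a diagram of a graph whose nodes lie in faces, and call the edges of this graph \emph{strings}. A \emph{cable} of it replaces each string by a band of at most $n$ parallel strands, possibly none, and each node by a \emph{box}, which is a disc containing a tangle diagram of size $O(n^2)$. We turn the given diagram into a cable of a fixed rose, and then follow a fixed isotopy of that rose.

Adjacent edge points of different types can be interchanged by C. So $O(n^2)$ moves sort the points on every edge into three blocks, one for each type, in a fixed order. Shrink the contents of each face into a box. We now have a cable of a fixed connected graph embedded in $\Sigma$, with one node in each face and three strings across each edge.

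Contract a spanning tree of this graph by sliding the boxes along its bands, dragging the other bands behind them. Each slide is an isotopy in a disc made of the pages that the band passes through, and it costs $O(n^2)$ moves by Lemma~\ref{lem:straight}. The result is a cable of a rose $R$ that depends only on $\Sigma$.

Let $Q$ be a small disc around the node of $R$. Since $M=S^3$, an isotopy that is stationary near the node takes $R$ into a small ball over $Q$. By general position it can be chosen within $N$. Remark~\ref{rmk:rose} and the proof of Lemma~\ref{lem:noR} realise it by a fixed finite sequence of Finger, V, C, S and node moves. We imitate each of these on the cable.

An F, V, C or S move becomes $O(n^2)$ moves of the same kind. A node move passes at most $n$ strands across the box, at a cost of $O(n^3)$.

For an FL or FR move, first apply that move to each of the $k\le n$ strands in the band. This gives points $p_1,q_1,\dots,p_k,q_k$ with short arcs $p_iq_i$. Sort them by C moves into the order $p_1,\dots,p_k,q_1,\dots,q_k$. We obtain the required cable with a half-twist braid inserted in the band. Slide this braid along the band and absorb it into the box. It passes boundedly many edges and bands, so this takes $O(n^3)$ moves S and Reidemeister III. For the inverse move, create the half twist and its inverse by Reidemeister II moves, slide the inverse into the box, and reverse the sorting and the Finger moves. In either direction the box gains $O(n^2)$ crossings.
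\end{proof}

\begin{theorem}\label{thm:sphere}
For every special spine $\Sigma$ of $S^3$ and every link type $L$, there is a polynomial $q$ such that any two arc diagrams of $L$ on $\Sigma$ of size at most $n$ are related by at most $q(n)$ Finger and Vertex moves.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:flat} turns both diagrams into planar diagrams in $Q$ with polynomially many crossings. By \cite[Theorem~1.1]{Lac26}, there is a polynomial $p_L$ such that any two diagrams of $L$ with $c_1$ and $c_2$ crossings are related by at most $p_L(c_1)+p_L(c_2)$ Reidemeister moves. (For the unknot, \cite{Lac15} suffices.) It does not matter whether these are read in the plane or in the sphere: by Lemma~\ref{lem:straight}, passing a strand through infinity can be replaced by a linear number of planar moves. Thus the two arc diagrams are related by polynomially many diagram moves, and Theorem~\ref{thm:cost} applies.
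\end{proof}

It is essential here that the spine is fixed. The following example uses the familiar Fibonacci growth in layered solid tori \cite{JR}. Let $f_t$ denote the $t$-th Fibonacci number.

\begin{proposition}\label{prop:lower}
There is a constant $n_0$ with the following property. For each $t\ge1$, some special spine of $S^3$ with at most $2t+n_0$ vertices carries two arc diagrams of the unknot, each of size at most $n_0$, such that every sequence of diagram moves and Exchange moves between them contains at least $f_t/3$ Vertex moves.
\end{proposition}

\begin{proof}
Fix a triangulation $S^3=V_1\cup V_2$ made of two layered solid tori, where $V_1$ is the one-tetrahedron solid torus whose boundary edges wind $1$, $2$ and $3$ times around it. Layer $t$ tetrahedra onto $V_1$, always along the boundary edge of least winding number. Each layering changes the winding numbers from $(a,b,a+b)$ to $(b,a+b,a+2b)$. So the last edge created is a loop $\varepsilon$ of winding number at least $f_t$. Layer $t$ more tetrahedra to undo these flips in reverse order, and attach $V_2$ as before. Let $\Sigma$ be the special spine dual to this triangulation of $S^3$. The loop $\varepsilon$ meets $\Sigma$ once, in its dual face.

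The core of $V_2$ is an unknot whose linking number with $\varepsilon$ has absolute value at least $f_t$. Projecting it and clearing along tails inside $V_2$ gives an arc diagram $D_1\subset\Sigma\cap V_2$ that does not depend on $t$. Let $D_0$ be a small circle with two edge points.

In each face, choose a base point and join it to the midpoint of every side, using paths that miss $\varepsilon$ and meet only at the base point. These paths cut the face into sectors, one at each corner. Given an oriented knot diagram $D$, replace each of its arcs in a face by the path through the base point that joins the corresponding sides. This produces a 1-cycle $z(D)$ disjoint from $\varepsilon$.

A Vertex move changes $z(D)$ by the boundary of three sectors, and so changes its linking number with $\varepsilon$ by at most $3$. Spinal isotopies and all the other moves leave $z(D)$ unchanged. Now $z(D_0)=0$. On the other hand, $\varepsilon$ is not an edge of $V_2$, so $D_1$ avoids the face dual to $\varepsilon$. Hence $z(D_1)$ is homologous to $D_1$ in $S^3-\varepsilon$, and it links $\varepsilon$ at least $f_t$ times.
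\end{proof}

\begin{question}
For which 3-manifolds other than $S^3$ does Theorem~\ref{thm:sphere} hold? By Theorem~\ref{thm:cost}, it is enough to bound the number of moves through diagrams with crossings.
\end{question}

\begin{thebibliography}{MSTW16}

\bibitem[BBD+24]{BBD} J.~Brand, B.~A.~Burton, Z.~Dancso, A.~He, A.~Jackson and J.~Licata, Arc diagrams on 3-manifold spines, \emph{Discrete Comput. Geom.} 71 (2024), 1190--1209. arXiv:2202.02007.

\bibitem[Cas65]{Cas} B.~G.~Casler, An imbedding theorem for connected 3-manifolds with boundary, \emph{Proc. Amer. Math. Soc.} 16 (1965), 559--566.

\bibitem[Dyn99]{Dyn} I.~A.~Dynnikov, Three-page approach to knot theory. Encoding and local moves, \emph{Funktsional. Anal. i Prilozhen.} 33:4 (1999), 25--37.

\bibitem[Hag06]{Hag} T.~J.~Hagge, Every Reidemeister move is needed for each knot type, \emph{Proc. Amer. Math. Soc.} 134 (2006), 295--301.

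\bibitem[Hat91]{Hat} A.~Hatcher, On triangulations of surfaces, \emph{Topology Appl.} 40 (1991), 189--194.

\bibitem[HPW15]{HPW} S.~Hensel, P.~Przytycki and R.~C.~H.~Webb, 1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs, \emph{J. Eur. Math. Soc.} 17 (2015), 755--762.

\bibitem[JR06]{JR} W.~Jaco and J.~H.~Rubinstein, \emph{Layered-triangulations of 3-manifolds}, preprint, arXiv:math/0603601.

\bibitem[Kho97]{Kho} M.~Khovanov, Doodle groups, \emph{Trans. Amer. Math. Soc.} 349 (1997), 2297--2315.

\bibitem[Lac15]{Lac15} M.~Lackenby, A polynomial upper bound on Reidemeister moves, \emph{Ann. of Math.} 182 (2015), 491--564.

\bibitem[Lac26]{Lac26} M.~Lackenby, \emph{A polynomial upper bound on Reidemeister moves for each link type}, preprint, arXiv:2602.09923.

\bibitem[MSTW16]{MSTW} J.~Matou\v{s}ek, E.~Sedgwick, M.~Tancer and U.~Wagner, Untangling two systems of noncrossing curves, \emph{Israel J. Math.} 212 (2016), 37--79. arXiv:1302.6475.

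\bibitem[Mat07]{Mat} S.~Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, second edition, Springer, 2007.

\bibitem[Mye93]{Mye} R.~Myers, Excellent 1-manifolds in compact 3-manifolds, \emph{Topology Appl.} 49 (1993), 115--127.

\bibitem[\"Ost01]{Ost} O.-P.~\"Ostlund, Invariants of knot diagrams and relations among Reidemeister moves, \emph{J. Knot Theory Ramifications} 10 (2001), 1215--1227.

\bibitem[Pet25]{Pet} C.~Petronio, \emph{Diagrams of links and bands on 3-manifold spines and flow-spines}, arXiv:2506.14320.

\bibitem[Tur23]{Tur} V.~Turaev, \emph{Knots and links in 2-complexes}, arXiv:2306.02432.

\bibitem[Tut63]{Tut} W.~T.~Tutte, How to draw a graph, \emph{Proc. London Math. Soc.} 13 (1963), 743--767.

\end{thebibliography}

\end{document}
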